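\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Local Universal Optimality of $\D_4$ and $\D_9^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the root lattice $\D_4$ and the $2$-periodic set $\D_9^+$ are locally universally optimal. Each has a neighborhood, independent of the potential and of the period, in which it minimizes the energy at fixed density for every completely monotonic function of squared distance. The main step is the positivity of the Hessian for the Gaussian potentials $e^{-cr}$, for all $c>0$ and all wave vectors. For $\D_9^+$ this answers a question of Coulangeon and Sch\"urmann.
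\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A point configuration in $\R^n$ is \emph{universally optimal} if, among configurations of its density, it has least energy for every completely monotonic function of squared distance. The notion is due to Cohn and Kumar \cite{CK}. By Bernstein's theorem it suffices to consider the Gaussians $f_c(r)=e^{-cr}$, but all $c>0$ are needed. Universal optimality is known for $\Z$, and for $\mathsf E_8$ and the Leech lattice \cite{CKMRV}. A recent preprint \cite{OAI} proves it for the hexagonal lattice. The simulations of Cohn, Kumar and Sch\"urmann \cite{CKS} produced just two further candidates, the lattice $\D_4$ and the non-lattice set $\D_9^+$.

For these two, even the local problem has been open. Sarnak and Str\"ombergsson \cite{SS} proved that $\D_4$ is a local optimum among lattices; see \cite{LW} for recent work on the lattice problem. An extension to periodic sets was stated in \cite{CS12}, but its authors later found a flaw in the proof (see their erratum and the discussion in \cite{Le}). In \cite{CS18}, Coulangeon and Sch\"urmann treat $\D_9^+$ for sufficiently large $c$ and ask for local optimality for all $c>0$. The closest result to ours is that of Lebl\'e \cite{Le}. He proves local optimality of the hexagonal lattice for every completely monotonic potential, in a neighborhood which depends on the potential but not on the period.

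We settle the local problem for both candidates (Theorem~\ref{main}). There is one $\varepsilon>0$ such that no density preserving periodic deformation of strain at most $\varepsilon$ lowers any completely monotonic energy. Small bounded displacements need not even be periodic. To our knowledge, $\D_9^+$ is the first non-lattice periodic set proved to be locally universally optimal. We do not prove global optimality.

As in classical lattice dynamics, the Hessian splits into matrices indexed by a wave vector $q$. The use of Poisson summation for small $c$, and of a first shell inequality for large $c$, parallels \cite{Le}. For $\D_4$, a theta identity then handles all $c$ at once. For $\D_9^+$, we face $18\times18$ matrices depending on ten parameters. We bound these matrices and their derivative at the single value $c=3$ by explicit sums of squares. Logarithmic convexity then gives all $c<3$, except for small $q$, where a direct estimate works.

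Sections~\ref{prelim} and~\ref{energy} fix notation and expand the energy. Section~\ref{four} treats the Hessian of $\D_4$. The sums of squares are constructed in Section~\ref{sos} and applied to $\D_9^+$ in Section~\ref{nine}. Section~\ref{uniform} shows that the neighborhood does not shrink as $c\to0$ or $c\to\infty$. The main theorem is deduced in Section~\ref{final}.

\section{Preliminaries on the two configurations}\label{prelim}

Let $\D_n$ be the lattice of integral vectors with even coordinate sum, and let $h=(\frac12,\dots,\frac12)$. Throughout, $\Lambda\subset\R^n$ is either $\D_4$ or $\D_9^+=\D_9\cup(\D_9+h)$. The \emph{norm} of a vector is its squared length. We write $A[v]=\bar v^tAv$ and $e(t)=e^{2\pi it}$, and $\succeq$ is the order on Hermitian matrices. The positive constants $C$ and $\delta$ may change from line to line, and never depend on a period.

\subsection*{Perturbations}

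\begin{defn}
Let $0<\varepsilon\le\frac12$. An \emph{$\varepsilon$-perturbation} consists of a symmetric matrix $H$ of trace zero and a map $u:\Lambda\to\R^n$, periodic under some sublattice $L\subseteq\D_n$ of finite index, such that
\[
|H|=(\operatorname{Tr}H^2)^{1/2}\le\varepsilon,\qquad |u(y)-u(x)|\le\varepsilon|y-x|\quad(x,y\in\Lambda).
\]
The perturbed set is $\Lambda(H,u)=\{e^{H/2}(x+u(x)):x\in\Lambda\}$.
\end{defn}

For every $L$, these sets contain, up to isometry, a neighborhood of $\Lambda$ in the fixed density parameter space of \cite{CS18}. For $x,y\in\Lambda$ put $w=y-x$ and $t=u(y)-u(x)$, and let
\[
\langle\,\cdot\,\rangle=\frac1{|\Lambda/L|}\sum_{x\in\Lambda/L}\ \sum_{y\ne x}(\,\cdot\,).
\]
The energy is $E(f,\Lambda(H,u))=\langle f(e^H[w+t])\rangle$. A subscript $s$ restricts the sum to $|w|^2=s$. We set
\[
G_s=\langle|t|^2\rangle_s,\qquad L_s=\langle(w\cdot t)^2\rangle_s,\qquad \N=|H|^2+G,
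\]
where $G=G_2$ for $\D_4$ and $G=G_{9/4}$ for $\D_9^+$. The pairs occurring in $G$ form a connected graph, and joining points by paths gives $G_s\le Cs^CG$. In particular $\N=0$ only if $H=0$ and $u$ is constant.

\subsection*{Symmetries}

Let $W$ be the group of signed permutations, with an even number of sign changes if $n=9$. It preserves every shell around every point of $\Lambda$. On a finite $W$-invariant set $X$, all moments of odd degree at most $7$ vanish. Put $\mu=\sum k_1^2$, $\nu=\sum k_1^2k_2^2$ and $\kappa=\sum k_1^4-3\nu$, with sums over $k\in X$. Then $\sum kk^t=\mu I$ and
\begin{equation}\label{moments}
\begin{aligned}
\textstyle\sum(k\cdot a)^2(k\cdot q)^2&=\textstyle\nu\big(|a|^2|q|^2+2(a\cdot q)^2\big)+\kappa\sum_i a_i^2q_i^2,\\
\textstyle\sum(k\cdot a)(k\cdot q)^3&=\textstyle3\nu(a\cdot q)|q|^2+\kappa\sum_i a_iq_i^3,\\
\textstyle\sum H[k]^2&=\textstyle2\nu|H|^2+\kappa\sum_i H_{ii}^2.
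\end{aligned}
\end{equation}
For the minimal vectors of $\D_4$, $\D_4^*$ and $\D_9$, the triple $(\mu,\nu,\kappa)$ is $(12,4,0)$, $(6,1,0)$ and $(32,4,20)$. For the vectors of norm $\frac94$ in $\D_9^+$ it is $(64,16,-32)$.

\subsection*{Shells of $\D_9^+$}

The shells of norms $2,\frac94,4,\frac{17}4,6,\frac{25}4$ have $144$, $256$, $2034$, $2304$, $7392$, $9216$ elements. All other nonzero norms are at least $8$. Poisson summation gives $\sum_{w\in\Lambda}e^{-|w|^2/2}<4000$. So if $p(s)e^{(1/2-c)s}$ is positive and decreasing for $s\ge8$, then
\begin{equation}\label{tail}
\sum_{|w|^2\ge8}p(|w|^2)e^{-c|w|^2}\le4000\,p(8)\,e^{4-8c}.
\end{equation}

\section{Energy of perturbed sets}\label{energy}

For a radial Schwartz function $g$ on $\R^n$ put $E_g(H,u)=\langle g(e^{H/2}(w+t))\rangle$. Let $Q_g(H)$ be the second order term of $E_g(H,0)$.

\begin{lemma}\label{expand}
For a suitable Schwartz norm $\|g\|$ and all $\varepsilon$-perturbations,
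\[
E_g(H,u)-E_g(0,0)=Q_g(H)+\tfrac12\langle\nabla^2g(w)[t]\rangle+O(\varepsilon\|g\|\N).
\]
In particular, the left side is $O(\|g\|\N)$.
\end{lemma}

\begin{proof}
Expand each summand to second order in $(H,t/|w|)$. The remainder is at most $\varepsilon\|g\|(|H|^2+|t|^2)$ times a large negative power of $|w|$, and can be summed because $G_s\le Cs^CG$. The terms of degree one in $H$ alone vanish, since $\langle H[w]\rangle_s=0$. The terms of degree one in $t$, including the mixed ones, have the form $\langle T(w)\cdot t\rangle_s$ with $T$ an odd polynomial of degree at most $3$. The coefficient of $u(x)$ in such a sum is a multiple of $\sum_{|y-x|^2=s}T(y-x)=0$.
\end{proof}

Consider a rapidly decreasing kernel $K(w)=U_sI-V_sww^t$, where $s=|w|^2$. Define
\[
\mu_KI=\sum_{w\in\Lambda}K(w),\qquad A(q)=\sum_{w\in\D_n}K(w)e(q\cdot w).
\]
For $\D_4$ put $F_K=A$. For $\D_9^+$, a prime will denote evaluation at $h-q$ instead of $q$, and we put
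\begin{equation}\label{block}
F_K=\begin{pmatrix}A&B+iB'\\B-iB'&A\end{pmatrix},\qquad
B(q)=\frac12\sum_{w\in\Z^9+h}K(w)\cos(2\pi q\cdot w).
\end{equation}
Here $A'=A$ and $B+iB'=\sum_{w\in\D_9+h}K(w)e(q\cdot w)$. Expanding $u$ in a finite Fourier series on each coset of $\D_n$ gives
\begin{equation}\label{bloch}
\langle K(w)[t]\rangle=2\sum_{q\in L^*/\D_n^*}(\mu_K-F_K(q))[v(q)],
\end{equation}
where $v(q)$ is the normalized vector of Fourier coefficients. In particular $G=2\sum\Gamma(q)[v(q)]$ for a matrix $\Gamma(q)$, which is positive definite for $q\notin\D_n^*$.

For $\D_9^+$ write $v=(v^+,v^-)$ and $v_j=(v^++i^{-j}v^-)/\sqrt2$. The lattice $\D_9^*$ is the union of the four classes $\D_9+jh$, and we put $v_k=v_j$ for $k\in\D_9+jh$. For $\D_4$ put $v_k=v$. If $K=-\nabla^2g$ and $\widehat g(k)=\psi(|k|^2)$, Poisson summation gives
\begin{equation}\label{poisson}
F_K(q)[v]=4\pi^2\operatorname{dens}(\Lambda)\sum_{k\in\D_n^*}\psi(|k+q|^2)\,|(k+q)\cdot v_k|^2 .
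\end{equation}

We write $F_c$ and $\mu_c$ for the kernel $K(w)=(I-2cww^t)e^{-c|w|^2}$.

\begin{defn}
We call $\Lambda$ \emph{stable} on an interval of values of $c$ if $F_c(q)-\mu_c\succeq\delta\,\Gamma(q)$ for all $q$, with $\delta>0$ locally uniform in $c$. Equivalently, for all periodic $u$,
\begin{equation}\label{stable}
\sum_se^{-cs}(2cL_s-G_s)\ge\delta G .
\end{equation}
\end{defn}

\begin{lemma}\label{compact}
If $\Lambda$ is stable on a compact interval, there is an $\varepsilon>0$ such that every $\varepsilon$-perturbation with $\N>0$ strictly increases the $f_c$-energy for all $c$ in that interval.
\end{lemma}

\begin{proof}
By Lemma~\ref{expand}, we only need $Q_g$ to be positive definite for $g(w)=e^{-c|w|^2}$. Let $\mu,\nu,\kappa$ be the moments of $\Lambda$ weighted by $g$. Then
\[
Q_g(H)=\tfrac c2\Big((2c\nu-\mu)|H|^2+c\kappa\sum H_{ii}^2\Big).
\]
Apply stability to a wave with the same amplitude $a$ on each coset, and let $q\to0$ along a line. The choices $a=e_1$, $q\parallel e_2$ and $a=e_1+e_2$, $q\parallel e_1-e_2$ give $2c\nu-\mu>0$ and $2c\nu-\mu+c\kappa>0$, by \eqref{moments}.
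\end{proof}

From now on $\beta=\pi^2/c$.

\section{The Hessian of $\D_4$}\label{four}

\begin{proposition}\label{D4}
The lattice $\D_4$ is stable on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\varphi(t)$ and $V(t)$ be the mass and the variance of the measure on $\Z+t$ with weights $e^{-\beta k^2}$. Jacobi's product formula reads
\[
\varphi(t)=\text{const}\cdot\prod_{j\ge1\text{ odd}}(1+2e^{-cj}\cos2\pi t+e^{-2cj}).
\]
It shows that $\varphi(t)\varphi(t+\frac12)$ is smallest at $t=0$. It also shows that $\omega(t)=\varphi(t+\frac12)/\varphi(t)$ satisfies $\log\omega(t)\ge\log\omega(0)+\delta\sin^2\pi t$.

We claim that
\begin{equation}\label{variance}
V(t)=\sigma\,\omega(t)^2-b\qquad\text{with constants }\sigma,b>0.
\end{equation}
We pass from two summation indices to their sum and difference, a classical device which is applied to Gaussian variances in \cite{RS}. For $j=0,1$ let
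\[
a_j=\sum_{d\equiv j\,(2)}e^{-\beta d^2/2},\qquad\Theta_j=\sum_{d\equiv j\,(2)}e^{-\beta(d+2t)^2/2}.
\]
With a dot denoting $\partial/\partial\beta$, we find
\[
\varphi(t)^2=a_0\Theta_0+a_1\Theta_1,\quad
\varphi(t+\tfrac12)^2=a_1\Theta_0+a_0\Theta_1,\quad
\varphi(t)^2V(t)=-\dot a_0\Theta_0-\dot a_1\Theta_1.
\]
Eliminating $\Theta_0$ and $\Theta_1$ gives \eqref{variance} with $b=\frac12\partial_\beta\log(a_0^2-a_1^2)$. Now
\[
a_0^2-a_1^2=\Big(\sum_k(-1)^ke^{-\beta k^2}\Big)^2=\prod_{j\ge1}\tanh^2(\beta j/2),
\]
so $b>0$. Since $V>0$, also $\sigma>0$.

By \eqref{poisson}, $F_c(q)$ is a positive multiple of $M(q)=\sum_{k\in\D_4^*+q}kk^te^{-\beta|k|^2}$. On $\Z^4+q$ and on $\Z^4+h+q$ the weights form product measures, and a second moment matrix dominates the covariance matrix. Put
\[
\Omega=\prod_{l}\omega(q_l)^{1/2},\qquad \Pi=\prod_l\big(\varphi(q_l)\varphi(q_l+\tfrac12)\big)^{1/2}.
\]
Then
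\[
M(q)\succeq\Pi\diag\Big(\frac{\sigma\omega(q_i)^2-b}{\Omega}+\Omega\big(\sigma\omega(q_i)^{-2}-b\big)\Big)
\succeq\Pi\big(2\sigma-b(\Omega+\Omega^{-1})\big)I .
\]
At $q=0$ both inequalities are equalities, because the means vanish and $\Omega=\omega(0)^2$. Finally, $\Pi$ is smallest at $q=0$, and $|\log\Omega|\le|\log\omega(0)^2|-\delta\operatorname{dist}(q,\D_4^*)^2$. Hence $M(q)-M(0)\succeq\delta\operatorname{dist}(q,\D_4^*)^2I$.
\end{proof}

\section{Expressing the Hessian of $\D_9^+$ by squares}\label{sos}

In this section and the next, $\Lambda=\D_9^+$. Using $W$, complex conjugation and translations by $\D_9^*$, we may assume $q\in[0,\frac12]^9$. Put
\[
S_l=\sin\pi q_l,\quad C_l=\cos\pi q_l,\quad z_l=S_l^2,\quad Z=\sum_l z_l,\quad P=\prod_l C_l.
\]
Replacing $q$ by $h-q$ exchanges $S_l$ and $C_l$, so in Section~\ref{nine} we may also assume $Z\le\frac92$. Let $O$ be the matrix with zero diagonal and entries $O_{ij}=S_iS_j\prod_{l\ne i,j}C_l$. For any function $Y$ of $q$ we write $Y^\sharp=Y+Y'$.

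\begin{defn}
Let $X_1,\dots,X_9\in\{0,1\}$ be independent random variables with means $z_l$. A matrix function $Y$ has \emph{type} $(d_0,\dots,d_8;\,o_0,\dots,o_3)$ if, with $o_{7-\ell}=o_\ell$,
\[
Y_{ii}=\mathbb E\,d_{\#\{l\,:\,X_l\ne X_i\}},\qquad
Y_{ij}=S_iC_iS_jC_j\;\mathbb E\,o_{\#\{l\ne i,j\,:\,X_l=1\}}\quad(i\ne j).
\]
\end{defn}

For example, the only nonzero entries in the types of $(P^2I)^\sharp$, $(PO)^\sharp$ and $(O^2)^\sharp$ are $d_0=1$, $o_0=1$ and $d_7=o_1=1$, respectively.

We need the contributions of four orbits to \eqref{block}, which are obtained by summing over signs. Let $k^m_s(\ell)$ be the coefficient of $T^s$ in $(1-T)^\ell(1+T)^{m-\ell}$. For $s=2,4$, the vectors with $s$ entries $\pm1$ and all others zero contribute to $A$ the matrix of type
\begin{equation}\label{integral}
d_\ell=2^s\big(U_sk^9_s(\ell)-V_sk^8_{s-1}(\ell)\big),\qquad o_\ell=2^{s+2}V_sk^7_{s-2}(\ell).
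\end{equation}
The shells of norms $\frac94$ and $\frac{17}4$ contribute to $B$ the matrix with entries
\begin{equation}\label{half}
\begin{aligned}
B_{ii}&=64P\big(4U_{9/4}-V_{9/4}+4U_{17/4}(9-4Z)-V_{17/4}(17-4Z-32z_i)\big),\\
B_{ij}&=64\,O_{ij}\big(V_{9/4}+V_{17/4}(25-4Z-8z_i-8z_j)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{positive}
A matrix of type $(d;o)$ is positive semidefinite in each of these cases:
\begin{enumerate}
\item all $d_\ell\ge0$, and $0\le o_\ell\le d_{\ell+1}+d_{8-\ell}$ for $0\le\ell\le3$;
\item $d_1=o_0=\alpha_1^2$, $d_6=o_2=\alpha_2^2$, $o_1=-2\alpha_1\alpha_2$, and all other entries vanish.
\end{enumerate}
We denote the matrix in (2) by $T(\alpha_1,\alpha_2)$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,9\}$ put $y_J=\prod_{l\in J}S_l\prod_{l\notin J}C_l$, and consider
\[
Y[a]=\sum_{|J|=m+1}\Big(\alpha_1\sum_{i\in J}a_iy_{J\setminus i}-\alpha_2\sum_{i\notin J}a_iy_{J\cup i}\Big)^2 .
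\]
For $m=1$, the matrix $Y^\sharp$ has the type in (2). For $1\le m\le8$ and $(\alpha_1,\alpha_2)=(1,0)$, its only nonzero entries are $d_m=o_{m-1}=o_{8-m}=1$. A matrix as in (1) is a nonnegative combination of these, plus a nonnegative diagonal matrix.
\end{proof}

The matrix $B$ involves square roots of the $z_l$ and has no type. The next lemma removes this difficulty.

\begin{lemma}\label{majorant}
There is a matrix $\Phi\succeq\pm O$ such that $\Phi^\sharp$ has type
\[
\tfrac1{70}(0,0,0,1,5,15,35,70,126;\ 56,35,21,14).
\]
Suppose that $B=\lambda O+DO+OD-P\diag(b_i)$, with $D=\diag(D_i)$ and $|\lambda|\le\lambda_0$. If $\vartheta,\gamma>0$ satisfy $\vartheta D_i\le\gamma b_i$ for all $i$, then
\[
\pm B\preceq Y:=\lambda_0\Phi-\vartheta PO+\gamma O^2+\diag\Big(b_iP+\frac{(D_i-\vartheta P/2)^2}{\gamma}\Big).
\]
If this holds at $q$ and at $h-q$, the matrix \eqref{block} is bounded below by two diagonal copies of $A-Y^\sharp$.
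\end{lemma}

\begin{proof}
Put $p_J=\sum_{i\in J}a_iS_i\prod_{l\in J\setminus i}C_l$. Then $\sum_{|J|=4}p_Jp_{J^c}=35\,O[a]$. Hence
\[
\Phi[a]=\frac1{70}\sum_{|J|\in\{4,5\}}p_J^2\ \ge\ |O[a]|.
\]
Counting sets $J$ shows that $70\,\Phi^\sharp$ has $d_\ell=\binom{\ell+1}4$ and $o_\ell=\binom{8-\ell}3+\binom{\ell+1}3$.

Next apply $XO+OX\preceq\gamma O^2+X^2/\gamma$ to $X=\pm D+\frac12\vartheta PI$. This gives the bound for $\pm B$ with diagonal terms $\mp b_iP+(\pm D_i+\vartheta P/2)^2/\gamma$. Since $\vartheta D_i\le\gamma b_i$, the lower sign gives the larger value. For the last assertion, note that $B$ and $B'$ occur in \eqref{block} tensored with matrices having eigenvalues $\pm1$.
\end{proof}

\section{The Hessian of $\D_9^+$}\label{nine}

Computed decimals in this section are rounded values of the elementary expressions indicated. Infinite tails are bounded by \eqref{tail}.

\subsection{The range $c\ge3$}

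\begin{proposition}\label{steep}
For every periodic $u$ we have $G_2\le8L_2$ and
\begin{equation}\label{korn}
6L_2-1.12\,G_2+e^{-3/4}\big(6L_{9/4}-1.05\,G_{9/4}\big)\ge0 .
\end{equation}
Moreover, $\D_9^+$ is stable on $[3,\infty)$.
\end{proposition}

\begin{proof}
In \eqref{bloch}, the forms $L_2$ and $G_2$ correspond to the types $(8\ell;16)$ and $(8\ell(9-\ell);0)$. So $8L_2-G_2$ has type $(8\ell(\ell-1);128)$, and Lemma~\ref{positive} applies.

Divide \eqref{korn} by $384e^{-3/4}$. Its matrix then has the form \eqref{block}, where $B=O-0.3PI$ and $A-0.3I$ has type
\[
\tfrac{e^{3/4}}{384}\big(48\ell-8.96\,\ell(9-\ell);\ 96\big).
\]
Lemma~\ref{majorant} with $\lambda_0=1$, $\vartheta=0.29$, $\gamma=0.15$ and $D_i=\vartheta P/2$ gives
\[
Y=\Phi-0.29PO+0.15O^2+0.3PI .
\]
Averaging $2P\le\prod_{l\in J}C_l^2+\prod_{l\notin J}C_l^2$ over $|J|=4$ shows that $P^\sharp I$ is bounded above by the matrix of type $\frac1{252}(252,126,56,21,7,7,21,56,126;0)$. After this substitution, $A-Y^\sharp-T(0.13,0.47)$ has type
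\[
(0,\,.0026,\,.0710,\,.1654,\,.2908,\,.4126,\,.2527,\,.2442,\,.0718;\ \ .0023,\,.0014,\,.0083,\,.3292),
\]
where $d_0$ is exactly zero. Lemma~\ref{positive} proves \eqref{korn}.

We now bound the outer shells. Let $g_1=G_2/144$ and $g_2=G_{9/4}/256$. The mean of $|t|^2$ over pairs of a given shape is at most
\begin{itemize}
\item $2g_1$ for the shape $(\pm1)^40^5$, and $4g_1$ for $(\pm2)0^8$;
\item $2g_1+2g_2$ for norm $\frac{17}4$, and $\frac12s^2g_1+2g_2$ for norm $s\ge6$.
\end{itemize}
The first bound follows from \eqref{bloch} and $1-xy\le(1-x)+(1-y)$, applied to products of two cosines. The others follow from Cauchy--Schwarz along paths, averaged over the symmetries of $\Lambda$. Indeed, the norm of any longer vector can be lowered by at least $2$ by subtracting a root. Inserting the shell sizes gives, for $c\ge3$,
\[
\sum_{s\ge4}e^{-cs}G_s\le0.12\,e^{-2c}G_2+0.046\,e^{-9c/4}G_{9/4};
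\]
the two coefficients are $0.1182$ and $0.0459$ at $c=3$, and they decrease with $c$.

Put $\lambda=e^{(3-c)/4}$. Multiply the left side of \eqref{stable} by $e^{2c}$ and subtract $\lambda$ times the left side of \eqref{korn}. Since $G_2\le8L_2$, the result is at least
\[
\big(2c-6-3(1-\lambda)\big)L_2+0.004\,e^{-c/4}G_{9/4}.
\]
The coefficient of $L_2$ is nonnegative, because $1-\lambda\le(c-3)/4$.
\end{proof}

\begin{rem}
For $q=e_1/2$ and amplitude $e_2$, the first shell contributes $(16c-64)e^{-2c}$ to $F_c-\mu_c$. So the shellwise positivity for $c\ge\frac94$ stated in \cite[\S7.1]{CS18} does not hold. We use none of the Hessian estimates of that paper.
\end{rem}

\subsection{The derivative at $c=3$}

Put
\[
M_j=\sum_{k\in\D_9+jh+q}kk^te^{-\beta(|k|^2-2)},\qquad M[v]=\sum_{j=0}^3M_j[v_j].
\]
By \eqref{poisson}, $F_c$ and $\mu_c$ are $2\beta(\beta/\pi)^{9/2}e^{-2\beta}$ times $M$ and $m$, where
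\[
m(\beta)=32+64e^{-\beta/4}+904e^{-2\beta}+1088e^{-9\beta/4}+4928e^{-4\beta}+6400e^{-17\beta/4}+\cdots .
\]
We have to compare $M$ with $m$ for $\beta\ge\beta_0=\pi^2/3$. Under the same factor, $\beta\,\partial_\beta M$ corresponds to $(2\beta-\frac{11}2-c\,\partial_c)F_c$. At $c=3$ this is the matrix $F_K$ of the kernel
\begin{equation}\label{kernel}
U_s=(2\beta_0-\tfrac{11}2+3s)e^{-3s},\qquad V_s=6(2\beta_0-\tfrac{13}2+3s)e^{-3s}.
\end{equation}

\begin{proposition}\label{slope}
For the kernel \eqref{kernel} and $Z\le\frac92$ we have $F_K(q)\succeq-\theta(P)I$, where
\[
\theta(P)=0.875P-0.27P^2-\begin{cases}0.124&\text{if }P<0.36,\\0.163&\text{if }P\ge0.36.\end{cases}
\]
\end{proposition}

\begin{proof}
Keep only $w=0$ and the four orbits in \eqref{integral} and \eqref{half}. The discarded part is bounded by the sum of the matrix absolute values $|K(w)|$. This sum is the scalar $\frac19\sum(7U_s+sV_s)$. The vectors $\pm2e_i$, the norms $6$ and $\frac{25}4$, and the norms $s\ge8$ contribute $.00469$, $.00981$, $.00622$ and at most $.00122$. The total is less than $0.022$.

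For the part we keep, $A$ has type
\begin{gather*}
d=(.4763,\,.2318,\,.2051,\,.3914,\,.8067,\,1.4873,\,2.4903,\,3.8932,\,5.7941),\\
o=(2.0452,\,1.7032,\,1.4752,\,1.3612).
\end{gather*}
With $\zeta=256V_{17/4}=.057194$, the entries of $B$ are
\begin{gather*}
B_{ij}=O_{ij}\big(3.31385-\zeta Z+\zeta(1-2z_i)+\zeta(1-2z_j)\big),\\
B_{ii}=-b_iP,\qquad b_i=.87444-.01609Z-.45756z_i .
\end{gather*}
Apply Lemma~\ref{majorant} with $\lambda_0=3.1$, $\vartheta=0.47$, $\gamma=0.38$ and
\[
D_i=\zeta(1-2z_i)+\max(0.107-\zeta Z/2,\ 0.235P).
\]
Its hypotheses hold on the whole cube $[0,\frac12]^9$, since $\vartheta D_i\le.138-.053z_i$ and $\gamma b_i\ge.277-.174z_i$. The last summand of $Y$ is at most $0.875P+\Delta^2/0.38$, where
\[
\Delta=\zeta+(0.107-\zeta Z/2-0.235P)_+ .
\]
The matrix $A-(3.1\Phi-0.47PO+0.38O^2)^\sharp-T(0.16,0.73)-0.204I$ has type
\[
(.2723,\,.0022,\,.0011,\,.1431,\,.3812,\,.6190,\,.2034,\,.2092,\,.0101;\ \ .0096,\,.0068,\,.0123,\,.7412).
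\]
By Lemma~\ref{positive} it is at least $0.27P^2I$. Since $Z'\ge\frac92$, we have $\Delta'=\zeta$, and $\zeta^2/0.38<0.009$. Also $P'\le(Z/9)^{9/2}$. Therefore
\[
F_K\succeq(0.173+0.27P^2-0.875P-\epsilon)I,\qquad\epsilon=\Delta^2/0.38+0.875(Z/9)^{9/2}.
\]

It remains to bound $\epsilon$. As $Z\ge1-P^2$, we have $\Delta\le\zeta+(0.107-\frac\zeta2\max(Z,1))_+$. The resulting bound for $\epsilon$ is increasing for $Z\le1$ and convex for $1\le Z\le\frac92$. Its values at $Z=1$ and $Z=\frac92$ are below $0.049$. If $P\ge0.36$, then $\Delta=\zeta$ and $Z\le-2\log P<2.05$, so $\epsilon<0.01$.
\end{proof}

\subsection{Long waves}

We divide $\beta\ge\beta_0$ into six intervals $[\beta_-,\beta_+]$ and choose a radius $r$ for each. The last two columns of the table are used in the next subsection.
\[
\begin{array}{c|c|c|c|c|c}
\text{row}&[\beta_-,\beta_+]&r&m(\beta_-)&\theta_r&\theta^*\\\hline
1&[\beta_0,3.5]&0.2&62.052&0.373&0.380\\
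2&[3.5,3.9]&0.25&59.924&0.333&0.339\\
3&[3.9,5]&0.31&56.680&0.275&0.278\\
4&[5,10]&0.4&50.392&0.172&0.174\\
5&[10,18]&0.5&37.253&0.096&0.099\\
6&[18,\infty)&0.61&32.711&-0.007&0
\end{array}
\]

\begin{proposition}\label{long}
In each row, for $|q|\le r$ we have
\[
M[v]\ge m|v|^2+\delta\big(|q|^2|v_0|^2+|v_2|^2\big),
\]
with $\delta>0$ locally uniform in $\beta$.
\end{proposition}

\begin{proof}
Write $\rho=|q|$, $x=\beta\rho^2$ and $\eta=e^{-\beta/4}$. By continuity we may assume $\rho>0$. For a real unit vector $a$ put
\[
\tau=a\cdot q,\qquad\xi_2=\sum a_i^2q_i^2,\qquad\xi_3=\sum a_iq_i^3,\qquad y=2\beta\,k\cdot q .
\]
Then
\[
e^xM_j[a]=\sum_{k\in\D_9+jh}e^{-\beta(|k|^2-2)}(k\cdot a+\tau)^2e^{-y}.
\]
Any real symmetric matrix $S$ satisfies $S[v_1]+S[v_3]=S[v_0]+S[v_2]$. So it suffices to find a common lower bound $S$ for $e^xM_1$ and $e^xM_3$ such that
\begin{equation}\label{goals}
e^xM_0+S\succeq(me^x+\delta x)I,\qquad e^xM_2+S\succeq(me^x+\delta)I .
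\end{equation}

\emph{Case 1: rows 1--4, and rows 5--6 with $x\le1$.}
Here $\rho\le0.4$ and $x\le1.6$. Moreover $x\le0.244$ in rows 1--2, and $x\le0.481$ in row 3. The function $e^{-y}$ dominates its Taylor polynomials of odd degree. On a $W$-invariant set $X$, degree one gives $\sum(k\cdot a+\tau)^2e^{-y}\ge\mu(1-4\beta\tau^2)$. By \eqref{moments}, degree three gives the lower bound
\begin{equation}\label{cubic}
\mu+2\beta\nu x+2\beta^2\kappa\big(\xi_2-\tfrac43\beta\tau\xi_3\big)
+\tau^2\big(|X|-4\beta\mu+2\beta\mu x+4\beta^2\nu(1-2x)\big).
\end{equation}
We keep the term $k=0$, use \eqref{cubic} for the norms $2$ and $\frac94$, and use degree one for the other shells of the classes $0,1,3$. The bounds for the classes $1$ and $3$ agree, and they define $S$.

For the first inequality in \eqref{goals}, the two inner shells together have $\nu=4+16\eta$ and $\kappa=20-32\eta\in(0,20)$. Since $|\xi_3|\le\rho^2\sqrt{\xi_2}$, we have $\xi_2-\frac43\beta\tau\xi_3\ge-\frac49x^2\tau^2$. Hence
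\[
(e^xM_0+S)[a]\ge m+2\beta\nu x+\tau^2\big(e^{2\beta}+144+256\eta-4\beta m+4\beta^2\nu(1-2x)-18\beta^2x^2\big).
\]
The coefficient of $\tau^2$ is at least $e^{2\beta}+217-249\beta-4.5\beta^2>0$ in rows 1--3. In the other rows it is at least $e^{2\beta}-202\beta-122\beta^2>0$.

We therefore need $p(\beta):=2\beta\nu/m>(e^x-1)/x$. The function $p$ is increasing, with
\[
p(\beta_0)>1.16,\qquad p(3.9)>1.38,\qquad p(5)>1.70,\qquad p(\beta)>0.284\beta\ \text{ on }[5,10].
\]
At $x=0.244,\ 0.481,\ 0.96,\ 1.6$, the increasing convex function $(e^x-1)/x$ is less than $1.14,\ 1.29,\ 1.68,\ 2.48$. This covers rows 1--3, the interval $[5,6]$, and $\beta\ge10$. On $[6,10]$ it suffices by convexity to compare the endpoints.

For the second inequality in \eqref{goals}, keep only $k=\pm e_i$ in $M_2$. Let $c_i=\cosh2\beta q_i$ and $\lambda=1/\cosh(2\beta\rho/3)$. Completing squares in the $a_i$ gives
\[
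\sum_i\big((c_i-\lambda)a_i^2-2\tau a_i\sinh2\beta q_i+c_i\tau^2\big)\ge\tau^2\sum_i\Big(\frac{1-\lambda^2}{c_i-\lambda}-\lambda\Big)\ge0 .
\]
The last step is Jensen's inequality for $1/(\cosh\sqrt t-\lambda)$. This function is convex, being a positive multiple of a product of factors $(1+t/t_j)^{-1}$ with $t_j>0$. Thus
\begin{equation}\label{odd}
e^xM_2\succeq\frac{2e^\beta}{\cosh(2\beta\rho/3)}\,I .
\end{equation}

To bound $S$, put $\Xi^2=\sum_{i<j}(a_iq_j+a_jq_i)^2=\rho^2+\tau^2-2\xi_2$. For norm $\frac94$, the expression \eqref{cubic} is $64$ times
\[
1+\tfrac12\beta^2\Xi^2-\tfrac43\beta^3\tau(\tau\rho^2-\xi_3)+\tau^2\big(\tfrac12(\beta-4)^2-4-\tfrac23\beta(\beta-3)x\big).
\]
Cauchy--Schwarz gives $|\tau\rho^2-\xi_3|\le\rho^2\Xi/\sqrt2$. Minimizing over $\Xi$ shows that the last expression is at least $1-N\rho^2$, where
\[
N=4+\tfrac23\beta(\beta-3)x+\tfrac49\beta^2x^2 .
\]
The outer shells contribute at least $-0.2$ to $S$, by our bounds on $x$. So it suffices that
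\[
\frac{2e^\beta}{\cosh(2\beta\rho/3)}>e^x(m-64\eta)+64\eta(e^x-1)+64\eta N\rho^2+0.2 .
\]
The left side decreases with $\rho$ and the right side increases. For fixed $\rho\le0.4$, the logarithmic $\beta$-derivative of the left side exceeds $0.73$. That of each term on the right is at most $0.7$, since $\partial_\beta N\le0.95N$. It is therefore enough to check $(\beta,\rho)=(\beta_-,r)$ in rows 1--4, where the inequality reads
\[
48.90>47.55,\qquad56.37>55.63,\qquad73.58>72.03,\qquad146.32>142.26 .
\]

\emph{Case 2: rows 5--6 with $x\ge1$.}
We take $S=0$, and note that $m<37.3$. By \eqref{odd}, $M_2\succeq2e^{\beta(1-r^2-2r/3)}I\succeq100I$.

In $M_0$ keep $k=0$ and the roots. Let $\epsilon=e^{-2\beta}\sum e^{-y}$, summed over the roots. From $(k\cdot a)^2\le(1+\epsilon)\big((k\cdot a+\tau)^2+\tau^2/\epsilon\big)$ we get
\[
(1+\epsilon)e^xM_0[a]\ge\sum(k\cdot a)^2\cosh y\ge32\cosh(\beta\rho/\sqrt2).
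\]
The second step uses \eqref{moments} and the convexity of $\cosh\sqrt t$. As $y^2\le8\beta^2\rho^2$ and $\sum y^2=128\beta^2\rho^2$, the same convexity gives
\[
\epsilon\le e^{-2\beta}\big(136+8e^{2\sqrt2\beta r}\big)<0.06 .
\]
The concave function $\beta\rho(1/\sqrt2-\rho)$ exceeds $1$ at $\rho=\beta^{-1/2}$ and at $\rho=r$. Hence $M_0[a]\ge16e/1.06>41$.
\end{proof}

\subsection{Short waves}

\begin{proposition}\label{D9}
The set $\D_9^+$ is stable on $(0,\infty)$.
\end{proposition}

\begin{proof}
We have $\Gamma(q)[v]\le C(|q|^2|v_0|^2+|v_2|^2)$. By Propositions~\ref{steep} and~\ref{long} and compactness, it remains to prove $M[v]>m$ in each row, for $|q|\ge r$ and $|v|=1$.

The function $\log\cos(\pi\sqrt t)$ is concave, so $P\le\cos^9(\pi r/3)$. The entry $\theta_r$ of the table is an upper bound for $\theta(P)$ on this range. At $\beta_0$ we have $M[v]>m$ by Proposition~\ref{steep}. Since $\beta_0\mu_3=2.2947$, Proposition~\ref{slope} gives
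\[
\partial_\beta\log M[v]\big|_{\beta_0}=\frac{F_K(q)[v]}{\beta_0F_3(q)[v]}\ge-\frac{\max(\theta_r,0)}{2.29}.
\]

Both $M[v]$ and $m$ are sums of exponentials in $\beta$ with nonnegative coefficients, so their logarithms are convex. Thus $\log M[v]$ lies above its tangent at $\beta_0$, while $\log m$ lies below its chord over $[\beta_0,\beta_+]$. In rows 1--5, the entry $\theta^*$ is a lower bound for
\[
2.29\,\frac{\log m(\beta_0)-\log m(\beta_+)}{\beta_+-\beta_0},
\]
and $\theta_r<\theta^*$. In row 6, $M[v]$ increases on $[\beta_0,\infty)$ while $m$ decreases.
\end{proof}

\section{Uniformity in the potential}\label{uniform}

Now $\Lambda$ is again either configuration. At both ends of the range of $c$ we use the inequality
\begin{equation}\label{convex}
e^{-cy}\ge1-cy+Rcy^2\qquad\text{for }R>0,\quad c\ge3R,\quad y\le\tfrac1{4R}.
\end{equation}
It holds because $e^{-z}-1+z$ is at least $z^2/3$ for $z\le1$, and at least $z/3$ for $z\ge1$.

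\subsection{Steep potentials}

\begin{proposition}\label{large}
There are $c_1,\varepsilon>0$ such that every $\varepsilon$-perturbation with $\N>0$ strictly increases the $f_c$-energy for all $c\ge c_1$.
\end{proposition}

\begin{proof}
We have $G_2\le CL_2$. For $\D_9^+$ this is part of Proposition~\ref{steep}. For $\D_4$ it follows from \eqref{stable} at one large value of $c$, as the outer shells contribute $O(ce^{-4c}G_2)$.

Let $y=e^H[w+t]-|w|^2$. The cancellations in the proof of Lemma~\ref{expand} give $|\langle y\rangle_s|\le Cs^C(|H|^2+G_s)$. For $s\le\frac94$ they also give
\[
\langle y^2\rangle_s=\langle H[w]^2\rangle_s+4L_s+O\big(\varepsilon(|H|^2+G_s)\big).
\]
Choose $R$ large, then $\varepsilon$ small, and let $c\ge3R$. By \eqref{convex}, a shell with $s\le\frac94$ changes the energy by at least $ce^{-cs}(R\langle y^2\rangle_s-\langle y\rangle_s)$. For $s=2$ this is at least $\delta Rce^{-2c}(|H|^2+G_2)$, by \eqref{moments}. The shells with $s\ge4$ contribute at least $-Cce^{-4c}\N$, since $e^{-cy}\ge1-cy$. This settles $\D_4$.

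For $\D_9^+$, \eqref{korn} gives $G_{9/4}\le C(G_2+L_{9/4})$. So the first two shells together contribute at least $(\delta R-C)ce^{-9c/4}\N$, which again suffices.
\end{proof}

\subsection{Flat potentials}

Let $s_1=1$ for $\D_4$ and $s_1=2$ for $\D_9^+$.

\begin{lemma}\label{span}
For all $q$ and $v$,
\[
\sum_{k\in\D_n^*}(s_1-|k+q|^2)_+^2\,|(k+q)\cdot v_k|^2\ge\delta\,\Gamma(q)[v].
\]
\end{lemma}

\begin{proof}
For $\D_4$ we may assume $|q|^2\le\frac12$. For $\D_9^+$ we take $q$ as in Section~\ref{nine}. Let $\mu,\nu$ be the moments of the shell of norm $s_1$ in $\D_n^*$, and write $v_0=v$ for $\D_4$.

Near $q=0$, this shell contributes at least $(2\nu|q|^2-C|q|^3)|v_0|^2$, by \eqref{moments}. For $\D_9^+$, the vectors $\pm e_i$ contribute at least $\delta|v_2|^2$. So the inequality holds near $0$, and it remains to show that the left side is positive definite for $q\ne0$.

For $\D_9^+$ and $|q|\ge0.61$, row 6 of the table gives $\partial_\beta M[v]>0$ at $\beta_0$. This requires a nonzero term with $|k+q|^2<2$.

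In the remaining cases $|q|^2<4\nu/\mu$. Suppose a real unit vector $a$ is orthogonal to $q$, and to all $k+q$ with $|k|^2=s_1$ and $|k+q|^2<s_1$. On this shell we then have $k\cdot a=0$ whenever $|k\cdot q|>|q|^2/2$. Therefore
\[
\nu|q|^2\le\sum(k\cdot a)^2(k\cdot q)^2\le\mu|q|^4/4,
\]
a contradiction. This controls $v_0$. For $\D_9^+$, take the vectors $q-e_i$, together with $q+e_l$ for a smallest coordinate $q_l$. They have norm less than $2$ and span $\R^9$, which controls $v_2$.
\end{proof}

\begin{proposition}\label{small}
There are $c_0,\varepsilon>0$ such that every $\varepsilon$-perturbation with $\N>0$ strictly increases the $f_c$-energy for all $0<c\le c_0$.
\end{proposition}

\begin{proof}
For $\widehat g(k)=\psi(|k|^2)$ put $\mathcal E(\psi)=E_g(H,u)-E_g(0,0)$. By Poisson summation, $\mathcal E(\psi)=\int\psi\,d(\sigma-\sigma_0)$. Here $\sigma$ and $\sigma_0$ are the diffraction measures of $\Lambda(H,u)$ and $\Lambda$, pushed forward by $k\mapsto|k|^2$. They are positive and have the same mass at $0$. The rest of $\sigma_0$ lies on a set $\mathcal S$ with least element $s_1$ and gaps at least $\frac14$. Consequently $\mathcal E(\psi)\ge0$ whenever $\psi\ge0$ vanishes on $\mathcal S$.

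Fix a smooth function $0\le\chi\le1$, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. For $R\ge4$ and $p\in\mathcal S$ put
\[
\psi_R(s)=(s-s_1)^2\chi(R(s-s_1)),\qquad
\varphi_p(s)=(1-\beta(s-p))\,\chi(2|s-p|).
\]
At each $s$, at most one $\varphi_p$ is nonzero. For $\beta\ge3R$, \eqref{convex} and the tangent line inequality give
\[
e^{-\beta s}\ge R\beta e^{-\beta s_1}\psi_R(s)+\sum_{p\in\mathcal S}e^{-\beta p}\varphi_p(s)\qquad(s\ge0),
\]
with equality on $\mathcal S$.

Lemma~\ref{expand} gives $|\mathcal E(\varphi_p)|\le C\beta p^C\N$. For $\psi_R$ we have $\mu_K=0$, and $Q_g(H)$ is a fixed positive multiple of $\sum_{|k|^2=s_1}H[k]^2$. Since $\psi_R(s)\ge(s_1-s)_+^2$, Lemmas~\ref{expand} and~\ref{span} and \eqref{poisson} give
\[
\mathcal E(\psi_R)\ge(\delta-C_R\varepsilon)\N,
\]
where $\delta$ does not depend on $R$. Altogether,
\[
\mathcal E(e^{-\beta s})\ge\beta e^{-\beta s_1}\big(R(\delta-C_R\varepsilon)-C\big)\N .
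\]
Choose first $R$ and then $\varepsilon$ so that the bracket is positive. Neither choice involves $\beta$.
\end{proof}

\section{Concluding remarks}\label{final}

\begin{theorem}\label{main}
Let $\Lambda$ be $\D_4$ or $\D_9^+$. There is an $\varepsilon>0$ such that
\[
E(f,\Lambda(H,u))\ge E(f,\Lambda)
\]
for every completely monotonic function $f$ and every $\varepsilon$-perturbation $(H,u)$, of any period. If $0<E(f,\Lambda)<\infty$, equality holds only when $H=0$ and $u$ is constant.

The inequality also holds for $|H|\le\varepsilon$ and any map $u$ with $\sup|u|\le\varepsilon/2$, periodic or not. In that case the energy is the lower limit of the energy per point in large balls.
\end{theorem}

\begin{proof}
Propositions~\ref{large} and~\ref{small} treat $f_c$ for $c\ge c_1$ and $c\le c_0$. Propositions~\ref{D4} and~\ref{D9} with Lemma~\ref{compact} treat $c_0\le c\le c_1$. Take the least of the three values of $\varepsilon$. By Bernstein's theorem \cite[Chapter~IV, Theorem~12b]{Wi}, $f=\int f_c\,d\alpha(c)$ for a positive measure $\alpha$ on $[0,\infty)$, and we integrate. If $0<E(f,\Lambda)<\infty$, then $\alpha$ is nonzero and has no atom at $0$, so strictness is preserved.

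For nonperiodic $u$ we periodize, as in \cite{Le}. Tile space by cubes of side $2T$ with $T$ an integer. The periodic extension of $u$ from any one cube is an $\varepsilon$-perturbation. So the $f_c$-energy per point within each cube is at least $E(f_c,\Lambda)-O_c(1/T)$. Let $T\to\infty$, and apply Fatou's lemma to pass to general $f$.
\end{proof}

Whether $\D_4$ and $\D_9^+$ are globally universally optimal remains open. A positive answer would solve the sphere packing problem in dimensions $4$ and $9$. Theorem~\ref{main} shows that a counterexample cannot arise from small deformations, even along a sequence in which the period grows and $c$ tends to $0$ or $\infty$.

\end{document}
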